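\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathbb D}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\out}{Z^{\rm out}}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[Hermite-driven SDEs on arbitrary sets of times]{Equivalence and singularity of laws for Hermite-driven SDEs observed on an arbitrary set of times}
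\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a Hermite process of order $q\ge2$ with Hurst index $H$. For every closed set $E$ of observation times and every function $h$, we prove that the laws of $Z$ and $Z+h$ on $E$ are either equivalent or singular, and we give the exact criterion. It is the criterion that would hold if the increments of $Z$ were independent. The reason is that the Fisher information matrix of the normalized increments is bounded above and below by multiples of the identity, uniformly over all partitions. For non-linear SDEs, the conclusion of the Girsanov theorem holds on $E$ if and only if $E$ is Lebesgue-null and its gaps satisfy $\sum|J|^{2-2H}<\infty$. For every sequence of sampling designs, the minimax rate for a drift parameter is $(\sum_k|t_k-t_{k-1}|^{2-2H})^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

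Hermite processes are the limits in the non-central limit theorem for long-range dependent sequences \cite{DM,Taq}. They are indexed by an order $q\in\mathbb N$ and a Hurst index $H\in(1/2,1)$. Order one gives the fractional Brownian motion (FBM) and order two the Rosenblatt process. All orders have the same covariance up to a constant, so linear statistical methods perform equally well for all of them.

For equations driven by an FBM, the Girsanov theorem \cite{DU} makes the laws that correspond to different smooth drifts equivalent on a bounded time interval. \v Coupek, K\v r\'i\v z, and Maslowski \cite{CKM} discovered that the Rosenblatt process behaves differently. Its values can be read off the fluctuations of its quadratic variation \cite{TV}, and so different drifts produce singular laws. From $N$ equidistant observations, they estimate a drift parameter with error $o(N^{-a})$ for all $a<\min\{H-\frac12,1-H\}$. They leave open whether the laws are singular for $q\ge3$, where the quadratic variation no longer returns the noise \cite{CTV}. Estimators of $H$, $q$, and the noise intensity for general orders are given in \cite{AT,CK}. Singularity under smooth shifts is also known for the $\Phi^4_3$ measure; see \cite{FP} and the related results in \cite{HKN}.

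These results raise a more basic question: how much information about the drift does a given set of observations carry? We answer it for all $q\ge2$, all $H$, and all closed sets $E$ of observation times. For $h:E\to\R$, put
\begin{equation}\label{energy}
\EE_E(h):=\sup\sum_{k=1}^n\frac{|h(t_k)-h(t_{k-1})|^2}{|t_k-t_{k-1}|^{2H}},
\qquad
\II(E):=\sup\sum_{k=1}^n|t_k-t_{k-1}|^{2-2H},
\end{equation}
where the suprema are over all finite sequences $t_0<\dots<t_n$ in $E$. The main results are the following.
\begin{itemize}
\item The laws of $Z+h$ and $Z$ on $E$ are equivalent if $\EE_E(h)<\infty$ and singular otherwise (Theorem \ref{thm:shift}).
\item The laws on $E$ of the solutions to
\begin{equation}\label{SDE}
X(t)=x_0+\int_0^tb(X(s))\d s+\sigma Z(t),\qquad t\in[0,1],
\end{equation}
are equivalent for all smooth drifts $b$ with a Lyapunov bound if $\II(E)<\infty$. If $\II(E)=\infty$, drifts that differ at $x_0$ and almost everywhere give singular laws (Theorem \ref{thm:SDE}).
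\item For any finite sets $E_n$ with $\II(E_n)\to\infty$, the minimax rate for a drift parameter is $\II(E_n)^{-1/2}$ (Theorem \ref{thm:rate}).
\end{itemize}
The question left open in \cite{CKM} is the case $E=[0,1]$. The criterion also shows that a Girsanov-type theorem does hold for Hermite noise on sufficiently thin sets, and that thinness is not measured by Hausdorff dimension. For instance, the observations at the times $1/k$, $k\in\mathbb N$, determine a constant drift if and only if $H\ge3/4$.

The closest model for Theorem \ref{thm:shift} is the theorem of Shepp \cite{She}, which builds on Kakutani's dichotomy \cite{Kak}: an i.i.d.\ sequence with a positive density and finite Fisher information admits exactly the shifts in $\ell^2$. Hermite increments are strongly dependent, and for $q=1$ our statements are false. Two facts replace independence. First, one increment can be moved without moving any other, by perturbing the underlying Gaussian noise inside one interval. Second, there is a fixed function $f$, sensitive to shifts, whose values at normalized increments have a bounded covariance matrix on every partition.

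Several ingredients are borrowed. Representing a score by a Skorokhod integral is the method of Gobet \cite{Gob}. That a high Hermite rank removes long memory is the principle behind the Breuer--Major theorem \cite{BM}. Existence and smoothness of the density of Hermite increments, for a fixed number of times, are proved in \cite{LNNT,Mol}. We need bounds that do not deteriorate with the number of times, and we prove them directly.

Section \ref{sec:prel} establishes the two facts above. Section \ref{sec:shift} treats deterministic shifts, section \ref{sec:SDE} treats equation \eqref{SDE}, and section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}

Fix $q\ge2$ and $H\in(1/2,1)$, and set $\alpha:=(2-2H)/q\in(0,1/q)$. The letters $c,C$ denote positive constants that never depend on the observation times. Intervals are compact and non-degenerate, and they are \emph{non-overlapping} if their interiors are disjoint.

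Let $B$ be a two-sided Wiener process. Consider the generalized Gaussian process
\[\xi(s)=c_\alpha\int(s-y)_+^{-(1+\alpha)/2}\d B(y),\]
normalized to have covariance $|t-s|^{-\alpha}$. For $1\le j\le q$, let
\[Z^{(j)}(t):=\int_0^t{:}\xi(s)^j{:}\d s\]
be the multiple Wiener--It\^o integral with kernel $c_\alpha^j\int_0^t\prod_{i\le j}(s-y_i)_+^{-(1+\alpha)/2}\d s$, and let $Z^{(0)}(t):=t$. These processes have continuous paths. Up to a constant factor, $Z:=Z^{(q)}$ is the Hermite process of order $q$ and index $H$. Its paths are locally H\"older of every order below $H$.

The Cameron--Martin space $\HH$ of $\xi$ is the homogeneous Sobolev space of order $(1-\alpha)/2$, with
\begin{equation}\label{norm}
\|h\|^2=c'_\alpha\iint\frac{|h(t)-h(s)|^2}{|t-s|^{2-\alpha}}\d s\d t .
\end{equation}
The variable $\xi(\psi)$ is the Wiener integral of $R\psi:=|\cdot|^{-\alpha}*\psi\in\HH$, and $\langle R\psi,h\rangle=\int\psi h$. We use the Malliavin derivative $D$ with values in $\HH$, its adjoint $\delta$, and the spaces $\DD^{1,p}$; see \cite{Nua}. Shifting $\xi$ by a compactly supported Lipschitz function $\chi$ turns $Z$ into a process $Z^\chi$ with an equivalent law. The binomial formula for Wick powers gives
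\begin{equation}\label{shift}
Z^\chi(t)=\sum_{j=0}^q\binom qj\int_0^t\chi^j\d Z^{(q-j)},
\qquad
\langle DZ(t),\chi\rangle=q\int_0^t\chi\d Z^{(q-1)} .
\end{equation}
The integrals are Riemann--Stieltjes integrals. By continuity, we may use \eqref{shift} for all $t$ and $\chi$ outside a single null set.

For $I=[a,a+\ell]$, the process $\xi_I(u):=\ell^{\alpha/2}\xi(a+\ell u)$ has the law of $\xi$. For a functional $F$ of $\xi$, we write $F_I:=F(\xi_I)$. In particular,
\[U:=Z(1),\qquad U_I=|I|^{-H}\big(Z(a+\ell)-Z(a)\big).\]
The map $h\mapsto h^I:=\ell^{-\alpha/2}h((\cdot-a)/\ell)$ is an isometry of $\HH$, and shifting $\xi$ by $h^I$ shifts $\xi_I$ by $h$. Let $\HH(I)$ be the closure in $\HH$ of the smooth functions supported in the interior of $I$. If $\chi\in C_c^\infty(0,1)$ and $g$ is a Lipschitz function on $I$ with values in a Hilbert space, then \eqref{norm} and scaling give
\begin{equation}\label{mult}
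\|\chi^Ig\|\le C_\chi\big(\sup\nolimits_I\|g\|+|I|\operatorname{Lip}g\big).
\end{equation}

\subsection{Moving a single increment}

\begin{Lemma}\label{lem:V}
There are $\chi_1,\dots,\chi_M\in C_c^\infty(0,1)$ and functionals $v_1,\dots,v_M\in\DD^{1,4}$ of $\xi|_{[0,1]}$ such that
\[V^I:=\sum_{i=1}^M(v_i)_I\,\chi_i^I\]
satisfies $\langle DU_I,V^I\rangle=1$ for every interval $I$. Moreover, $\langle DU,\chi_1\rangle\ne0$ almost surely.
\end{Lemma}

\begin{proof}
Take $M=12q$ non-negative, non-zero functions $\chi_i$ with disjoint supports. Put $\eta_i:=\langle DU,\chi_i\rangle$ and $S:=\sum\eta_i^2$. After $\xi$ is shifted by $\sum x_i\chi_i$, the variable $\eta_i$ becomes a polynomial in $x_i$ alone. It has degree $q-1$ and the deterministic leading coefficient $q\int\chi_i^q>0$. Its modulus can be at most $\varepsilon$ only within distance $C\varepsilon^{1/(q-1)}$ of a complex root.

Apply the Cameron--Martin formula for this shift and average over $x\in[0,1]^M$. The supremum over $x$ of the Cameron--Martin densities is integrable, so
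\[\P(S\le\varepsilon^2)\le C\varepsilon^{M/(q-1)}.\]
Hence $S^{-1}\in L^6$. The same argument with one function shows that $\eta_1\neq0$ a.s.

Set $v_i:=\eta_i/S$. The derivatives of the approximations $\eta_i/(S+\varepsilon)$ are dominated by $3S^{-1}\sum_j\|D\eta_j\|\in L^4$, so $v_i\in\DD^{1,4}$. Finally, $\sum v_i\eta_i=1$, and scaling gives the claim for every $I$.
\end{proof}

\begin{Lemma}\label{lem:div}
Let $I_1,\dots,I_n$ be non-overlapping intervals. Let $W_k\in\DD^{1,2}(\HH)$ take values in $\HH(I_k)$, and suppose that $D_hW_k=0$ whenever $h\in\HH(I_l)$ and $l>k$. Then
\[\E\,\delta\Big(\sum_kW_k\Big)^2\le\sum_k\big(2\E\|W_k\|^2+\E\|DW_k\|^2\big).\]
\end{Lemma}

\begin{proof}
For $W=\sum W_k$, we have $\E\delta(W)^2=\E\|W\|^2+\E\operatorname{tr}(DW\circ DW)$ by \cite[Proposition 1.3.1]{Nua}. For almost every $(s,t)$, at most two of the differences $W_k(t)-W_k(s)$ are non-zero. Thus $\|W\|^2\le2\sum\|W_k\|^2$ by \eqref{norm}. For $l>k$, the operator $DW_l$ has its range in $\HH(I_l)$, so $DW_k\circ DW_l=0$. Only the diagonal terms remain in the trace, and they are bounded by the squared Hilbert--Schmidt norms.
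\end{proof}

The next lemma will give equivalence of laws, as opposed to mere non-singularity. For $I=[a,a']\subset[0,\infty)$, let
\[\out(t):=Z(t\wedge a)+Z(t\vee a')-Z(a'),\qquad t\ge0,\]
be the process of the increments outside $I$. By \eqref{shift}, shifts of $\xi$ supported in $I$ do not change it.

\begin{Lemma}\label{lem:gap}
Let $\Phi:C([0,a'])\to\R$ be locally Lipschitz. Put $\mu:=\Law(\Phi(Z),\out)$ and $\mu_0:=\Leb\otimes\Law(\out)$.
\begin{enumerate}
\item[(a)] Suppose that $\Phi(Z)\in\DD^{1,2}$ and that $\langle D\Phi(Z),W\rangle=1$ for some $W\in\DD^{1,2}(\HH)$ with values in $\HH(I)$. Then $\mu\ll\mu_0$.
\item[(b)] Suppose that, for every $z$, the value $\Phi(z+w)$ ranges over $\R$ as $w$ ranges over the continuous functions that vanish on $[0,a]$. Then $\mu_0\ll\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $\langle D\out(t),W\rangle=0$, integration by parts against smooth cylindrical functions of $\out$ yields
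\[\big|\E[g'(\Phi(Z))\mid\out]\big|\le\|g\|_\infty\,\E\big[|\delta(W)|\bigm|\out\big],\qquad g\in C^1_b(\R).\]
So the conditional law of $\Phi(Z)$ is a.s.\ absolutely continuous \cite[Lemma 2.1.1]{Nua}.

(b) We first show that, almost surely, the paths $Z^\chi-Z$ with $\chi\in C_c^\infty(a,a')$ are dense among the continuous functions on $[0,a']$ that vanish on $[0,a]$. By separability, it suffices to approximate one fixed function $w$.

Split $I$ into finitely many intervals $J$ on which $w$ oscillates by less than $\varepsilon$. Split each $J$ into $n$ equal cells $K$, and consider $\chi=\sum_Kr_K\chi_1^K$ with $|r_K|\le1$. By \eqref{shift}, the effects of different cells add up. Put
\[d^\pm:=\max_{|r|\le1}\pm\big(Z^{r\chi_1}(1)-Z(1)\big),\qquad O:=\sup_{|r|\le1,\,t\le1}|Z^{r\chi_1}(t)-Z(t)|.\]
Then $O\in L^2$, and $d^\pm>0$ a.s.\ by Lemma \ref{lem:V}. The increment over $K$ can be changed by any amount in $[-|K|^Hd_K^-,|K|^Hd_K^+]$.

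The probability that at least half of the $d_K^\pm$, $K\subset J$, are below $\eta$ is at most $2\P(d^\pm<\eta)$. As $H<1$, it follows that $\sum_{K\subset J}|K|^Hd_K^\pm\to\infty$ in probability. As $H>1/2$, we also have $\E\max_K|K|^{2H}O_K^2\to0$. So, with probability tending to one, we can choose in each $J$ changes of one sign that add up to the increment of $w$ over $J$, and obtain $\|Z^\chi-Z-w\|_\infty\le3\varepsilon$. This proves the density.

Let $\mathcal C$ be a countable $C^1$-dense subset of $C_c^\infty(a,a')$. By the density just proved, the intervals
\[\Gamma_\chi:=\{\Phi(Z^{r\chi}):0\le r\le1\},\qquad\chi\in\mathcal C,\]
which all contain $\Phi(Z)$, cover $\R$ almost surely. Let $\mu(A)=0$ and let $A'$ be the section of $A$ at $\out$. By the Cameron--Martin and Fubini theorems, almost surely $\Phi(Z^{r\chi})\notin A'$ for all $\chi\in\mathcal C$ and almost all $r$. The map $r\mapsto\Phi(Z^{r\chi})$ is locally Lipschitz, so it sends null sets to null sets. Hence each $A'\cap\Gamma_\chi$ is null, and $\mu_0(A)=0$.
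\end{proof}

\subsection{Removing the long memory}

Let $\nu(u):=\pi^{-1}\cos(\pi\alpha/2)\,(u(1-u))^{(\alpha-1)/2}$ on $(0,1)$. It is classical that $R\nu=1$ on $[0,1]$; this is the kernel of the fundamental martingale of the FBM \cite{NVV}. Put $G:=\xi(\nu)$. The next lemma shows that the long memory of a function of $U$ is carried by its correlations with finitely many powers of this one variable. Set $j_0:=\lceil2/\alpha\rceil$.

\begin{Lemma}\label{lem:var}
Let $g:\R\to\R$ be Lipschitz. There is a constant $C_g$ such that the following holds for all finite families of non-overlapping intervals $I_k$.
\begin{enumerate}
\item[(a)] If $\E[g(U){:}G^j{:}]=0$ for $0\le j<j_0$, then $\E\big(\sum a_kg(U_{I_k})\big)^2\le C_g\sum a_k^2$.
\item[(b)] If $\sum|a_k|\le1$, then $\operatorname{Var}\big(\sum a_kg(U_{I_k})\big)\le C_g\max_k|a_k|^{1/j_0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P_I$ be the orthogonal projection of $\HH$ onto the closed span of the $R\psi$ with $\psi$ bounded and supported in $I$. Define $Q_I$ in the same way with the additional condition $\int\psi=0$. Let $e:=R\nu/\|R\nu\|$. Since $e^I$ is constant on $I$, the difference $P_I-Q_I$ is the projection onto $e^I$.

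\emph{Step 1: the projections $Q_I$.} We claim that
\[\|Q_Ih\|^2\le C\int_I\int_I\frac{|h(t)-h(s)|^2}{|t-s|^{2-\alpha}}\d s\d t.\]
By scaling, take $I=[0,1]$. The double integral dominates the squared $L^2(0,1)$ norm of $h-\int_0^1h$. By the extension theorem for fractional Sobolev spaces, this function has an extension $\tilde h\in\HH$ with $\|\tilde h\|^2$ bounded by the right-hand side. As $Q_Ih=Q_I\tilde h$, the claim follows. Summing over $k$ and using \eqref{norm}, we get $\sum_kQ_{I_k}\le C\,\mathrm{Id}$.

On $\HH^{\otimes j}$, consider the projections
\[\Pi_k:=P_{I_k}^{\otimes j}-(P_{I_k}-Q_{I_k})^{\otimes j}=\sum_{i=1}^j(P_{I_k}-Q_{I_k})^{\otimes(i-1)}\otimes Q_{I_k}\otimes P_{I_k}^{\otimes(j-i)}.\]
Bounding all factors other than $Q_{I_k}$ by the identity gives $\sum_k\Pi_k\le Cj\,\mathrm{Id}$. By duality,
\begin{equation}\label{bessel}
\Big\|\sum_ky_k\Big\|^2\le Cj\sum_k\|y_k\|^2\qquad\text{whenever }y_k=\Pi_ky_k .
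\end{equation}

\emph{Step 2: the vectors $e^I$.} Let $r_{kl}:=\langle e^{I_k},e^{I_l}\rangle\in[0,1]$ and $d_{kl}:=\operatorname{diam}(I_k\cup I_l)$. Suppose that $|I_l|\le|I_k|$. From $0\le e(u)\le C(1+|u|)^{-\alpha}$ we get $e^{I_k}\le C|I_k|^{\alpha/2}d_{kl}^{-\alpha}$ on $I_l$. Also, $e^{I_l}=R\psi$ for a non-negative $\psi$ on $I_l$ of mass $c|I_l|^{\alpha/2}$. Hence
\[r_{kl}\le C\big(|I_k||I_l|/d_{kl}^2\big)^{\alpha/2},\]
and by symmetry this holds for all $k,l$. With any point $s\in I_k$, it follows that
\begin{equation}\label{schur}
\sum_lr_{kl}^{j_0}\le C\sum_l\frac{|I_k||I_l|}{d_{kl}^2}\le C\int_\R\frac{|I_k|\d t}{\max\{|I_k|,|t-s|\}^2}=4C .
\end{equation}

\emph{Step 3: chaos expansion.} The variable $g(U)$ belongs to $\DD^{1,2}$ and depends only on $\xi|_{[0,1]}$. So its chaos kernels $g_j$ lie in the range of $P_{[0,1]}^{\otimes j}$, and $\sum j\,j!\|g_j\|^2<\infty$. Write $g_j=\gamma_je^{\otimes j}+\tilde g_j$ with $\tilde g_j\perp e^{\otimes j}$. The number $\gamma_j$ is a multiple of $\E[g(U){:}G^j{:}]$. Applying \eqref{bessel} to the rescaled copies of $\tilde g_j$ gives
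\[\operatorname{Var}\Big(\sum_ka_kg(U_{I_k})\Big)\le C_g\sum_ka_k^2+2\sum_{j\ge1}j!\,\gamma_j^2\sum_{k,l}|a_ka_l|\,r_{kl}^j .\]
In case (a), the mean is zero and only $j\ge j_0$ contribute. The inner sum is then at most $C\sum a_k^2$ by \eqref{schur}. In case (b), H\"older's inequality and \eqref{schur} give $\sum_l|a_l|r_{kl}^j\le(C\max_l|a_l|)^{1/j_0}$ for all $j\ge1$.
\end{proof}

The conditions in (a) must now be met without losing the sensitivity to shifts. This is impossible for $q=1$, and it is here that non-Gaussianity matters.

\begin{Proposition}\label{prop:f}
There is $f\in C_c^\infty(\R)$ with $\E f'(U)=1$ and $\E[f(U){:}G^j{:}]=0$ for $0\le j<j_0$.
\end{Proposition}

\begin{proof}
Suppose not. By linear algebra, there are constants $p_j$ such that $\E g'(U)=\sum_{j<j_0}p_j\E[g(U){:}G^j{:}]$ for all $g\in C_c^\infty(\R)$. By truncation, this extends to polynomials. So $p_0=0$ and, with $M(n,j):=\E[U^n{:}G^j{:}]$,
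\begin{equation}\label{relation}
nM(n-1,0)=\sum_{1\le j<j_0}p_jM(n,j),\qquad n\ge1 .
\end{equation}
We show that the two sides grow at different rates.

Consider $n$ ordinary vertices with $q$ labelled legs each, and a root with $j$ labelled legs. A diagram is a pairing of all legs in which no vertex is joined to itself. Call an edge inner if it avoids the root. Since $R\nu=1$ on $[0,1]$, the diagram formula \cite{Jan} reads
\[M(n,j)=\sum_{\text{diagrams}}\int_{[0,1]^n}w\d t,\qquad w:=\prod_{\text{inner edges }\{k,l\}}|t_k-t_l|^{-\alpha}\ge1 .\]
It vanishes if $qn-j$ is odd. Fix $j$, and let $n$ be large with $qn-j$ even. With constants that may depend on $j$,
\begin{equation}\label{growth}
c^nn^{qn/2}\le M(n,j)\le C^nn^{qn/2}.
\end{equation}
The upper bound is hypercontractivity. For the lower bound, $M(n,j)$ is at least the number of diagrams. This number is $\E[H_q(N)^nH_j(N)]$, where $N$ is standard normal and the $H_i$ are the monic Hermite polynomials. The integrand is at least $2^{-n}|N|^{qn}$ outside a fixed compact set and at least $-C^n$ on it, which gives the bound.

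Next, we claim that
\begin{equation}\label{cut}
M(n,j+2)\ge cn\,M(n,j).
\end{equation}
Let $\langle\cdot\rangle$ denote the average over diagrams and $t$ with density $w/M(n,j)$. Each diagram has $L=(qn-j)/2$ inner edges. Cut one of them and attach its two legs to two new legs of the root. This operation is injective on pairs (diagram, inner edge), and it multiplies $w$ by $|t_k-t_l|^\alpha$. Choose $\theta>0$ with $(1+\theta)\alpha<1/q$. The inequality between arithmetic and geometric means and Jensen's inequality give
\[\frac{M(n,j+2)}{M(n,j)}\ge\Big\langle\sum_{\text{inner edges}}|t_k-t_l|^\alpha\Big\rangle\ge L\langle w^{-1/L}\rangle\ge L\langle w^\theta\rangle^{-1/(\theta L)}.\]
Now $\langle w^\theta\rangle$ is the ratio of the values of $M(n,j)$ for the exponents $(1+\theta)\alpha$ and $\alpha$. It is at most $C^n$ by \eqref{growth}, and \eqref{cut} follows.

Finally, for $r\ge1$,
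\begin{equation}\label{insert}
M(n,r)\ge n\,M(n-1,r+q-2).
\end{equation}
Indeed, join the first leg of the root to the first leg of one of the $n$ ordinary vertices. Treat the remaining $r+q-2$ legs of these two vertices as the legs of a single root, and bound from below by one the factors of $w$ that involve the chosen vertex.

Now let $n$ be odd. Only indices $j\equiv q\pmod2$ contribute to \eqref{relation}. The case $n=1$ shows that $p_j\neq0$ for one of them; let $r\ge1$ be the largest. By \eqref{cut}, the right-hand side of \eqref{relation} is $(p_r+o(1))M(n,r)$. The number $r+q-2$ is even, and it is positive because $q\ge2$. So \eqref{insert} and \eqref{cut} give $M(n,r)\ge cn^2M(n-1,0)$. The left-hand side of \eqref{relation} is therefore $o(M(n,r))$, a contradiction.
\end{proof}

From now on, $f$ denotes this function. It depends only on $q$ and $H$.

\section{Shifted Hermite process}\label{sec:shift}

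We begin with finitely many observations. We write $\TV\in[0,1]$ for the total variation distance and $|a|$ for the Euclidean norm.

\begin{Theorem}\label{thm:fisher}
For any non-overlapping intervals $I_1,\dots,I_n$, the vector $\mathbf U=(U_{I_1},\dots,U_{I_n})$ has a density $p\in W^{1,1}(\R^n)$, and
\begin{equation}\label{fisher}
c|a|^2\le\int\frac{(a\cdot\nabla p)^2}{p}\le C|a|^2,\qquad a\in\R^n,
\end{equation}
where $c$ and $C$ depend only on $q$ and $H$. Moreover, $\TV(\mathbf U+a,\mathbf U)\le C|a|$, and $\TV(\mathbf U+a,\mathbf U)\to1$ as $|a|\to\infty$, uniformly in $n$ and in the intervals.
\end{Theorem}

\begin{proof}
Let $W:=\sum a_kV^{I_k}$. By \eqref{shift} and Lemma \ref{lem:V}, $\langle DU_{I_k},W\rangle=a_k$. Hence
\begin{equation}\label{ibp}
\E[a\cdot\nabla F(\mathbf U)]=\E[F(\mathbf U)\delta(W)],\qquad F\in C^1_b(\R^n).
\end{equation}
As $a$ is arbitrary, a density $p\in W^{1,1}$ exists, and $a\cdot\nabla p=-p\,\E[\delta(W)\mid\mathbf U=\cdot\,]$. Lemma \ref{lem:div} and scaling give $\E\delta(W)^2\le C|a|^2$. This proves the upper bound in \eqref{fisher}, and also $2\TV(\mathbf U+a,\mathbf U)\le\|a\cdot\nabla p\|_{L^1}\le C|a|$.

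For the lower bound, take $F(x)=\sum a_kf(x_k)$. The left-hand side of \eqref{ibp} equals $|a|^2$, while $\E F(\mathbf U)^2\le C|a|^2$ by Lemma \ref{lem:var}(a). The Cauchy--Schwarz inequality concludes.

For the last claim, take any sequence of families of intervals and of vectors with $|a|\to\infty$. Let $\eta:=1/\|f''\|_\infty$. Along a subsequence, one of three cases occurs.
\begin{itemize}
\item $\max|a_k|\to\infty$. Then a single coordinate separates the two laws.
\item The number of $k$ with $a_k\ge\eta$ tends to infinity, or the same holds for $a_k\le-\eta$. In the first situation, average $\arctan x_k$ over these $k$. By Lemma \ref{lem:var}(b), the average tends in probability to $\E\arctan U$ at $x=\mathbf U$. At $x=\mathbf U+a$, it is at least $\E\arctan(U+\eta)+o_\P(1)$. The second situation is symmetric.
\item $A:=\sum_{|a_k|<\eta}a_k^2\to\infty$. Put $F(x):=A^{-1}\sum_{|a_k|<\eta}a_kf(x_k)$. Then $\E F(\mathbf U)^2\le C/A$. By Taylor's formula and Lemma \ref{lem:var}(b),
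\[F(\mathbf U+a)\ge F(\mathbf U)+\frac1A\sum_{|a_k|<\eta}a_k^2f'(U_{I_k})-\frac12=\frac12+o_\P(1).\]
\end{itemize}
In each case, the distance tends to one.
\end{proof}

Now let $E\subset[0,\infty)$ be closed with $0\in E$, and let $h:E\to\R$ with $h(0)=0$. The \emph{gaps} of $E$ are the closures of the bounded components of $[0,\infty)\setminus E$. Write $h(J)$ for the increment of $h$ over $J$.

\begin{Lemma}\label{lem:energy}
If $h(t)=\sum_{\text{gaps }J\subset[0,t]}h(J)$ for all $t\in E$, with absolutely convergent sums, then
\[\EE_E(h)=\sum_{\text{gaps }J}h(J)^2|J|^{-2H}.\]
Otherwise $\EE_E(h)=\infty$. In particular, $\II(E)=\sum_J|J|^{2-2H}$ if $E$ is Lebesgue-null, and $\II(E)=\infty$ if it is not.
\end{Lemma}

\begin{proof}
Clearly, $\EE_E(h)$ is at least the sum over the gaps. If $h$ has the stated form, the converse inequality follows from the Cauchy--Schwarz inequality and $\sum_{J\subset I}|J|^{2H}\le|I|^{2H}$.

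Suppose that $\EE_E(h)<\infty$, and let $t\in E$. The series for $h(t)$ converges absolutely by the Cauchy--Schwarz inequality. Remove from $[0,t]$ the gaps longer than $\eta$. Points of $E$ cut the remainder into intervals $K$ of length at most $2\eta$, and
\[\Big(\sum_K|h(K)|\Big)^2\le\EE_E(h)\sum_K|K|^{2H}\le\EE_E(h)\,t\,(2\eta)^{2H-1}.\]
Letting $\eta\to0$ shows that $h$ has the stated form.
\end{proof}

\begin{Theorem}\label{thm:shift}
The laws of $(Z+h)|_E$ and $Z|_E$ on $\R^E$ are equivalent if $\EE_E(h)<\infty$, and they are mutually singular if $\EE_E(h)=\infty$.
\end{Theorem}

\begin{proof}
Denote the first law by $P_h$. The total variation distance on $\R^E$ is the supremum of the distances between finite-dimensional marginals. Apply Theorem \ref{thm:fisher} with $a_k=|I_k|^{-H}h(I_k)$. It gives $\TV(P_h,P_0)=1$ if $\EE_E(h)=\infty$, and in general
\[\TV(P_h,P_0)\le C\,\EE_E(h)^{1/2}.\]

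Let $\EE_E(h)<\infty$. For a gap $I=[a,a']$, both parts of Lemma \ref{lem:gap} apply to $\Phi(z)=z(a')-z(a)$, with $W=|I|^{-H}V^I$. On $E$, we have $Z=\out+\Phi(Z)\mathbf 1_{[a',\infty)}$. So the null sets of $P_0$ are preserved by shifts by multiples of $\mathbf 1_{[a',\infty)}$.

Enumerate the gaps, and let $h_n$ be obtained by keeping only the first $n$ of them in the series of Lemma \ref{lem:energy}. Then $P_{h_n}\sim P_0$ and $\TV(P_h,P_{h_n})\le C\EE_E(h-h_n)^{1/2}\to0$. Hence $P_h\ll P_0$. Likewise $P_{-h}\ll P_0$, and translating by $h$ gives $P_0\ll P_h$.
\end{proof}

\section{SDEs driven by additive Hermite process}\label{sec:SDE}

Let $\BB$ be the class of $b\in C^2(\R)$ that satisfy the Lyapunov condition used in \cite{CKM}. That is, there are a non-negative $L\in C^1(\R)$ with $L(x)\to\infty$ as $|x|\to\infty$, a constant $K>0$, and a continuous $\kappa\ge0$ such that
\[L'(x)\,b(x+z)\le KL(x)+\kappa(|z|),\qquad x,z\in\R.\]
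Every $C^2$ function of linear growth belongs to $\BB$. The initial value $x_0$ is fixed. When only one value of $\sigma>0$ is involved, we divide \eqref{SDE} by it and assume that $\sigma=1$.

For $b\in\BB$ and a Borel function $m:[0,1]\to[0,1]$, consider
\begin{equation}\label{SDEm}
X^m(t)=x_0+\int_0^tm(s)\,b(X^m(s))\d s+Z(t).
\end{equation}
The equation is solved path by path. Gronwall's lemma, applied to $L(X^m-Z)$, bounds $\|X^m\|_\infty$ in terms of $\|Z\|_\infty$, uniformly in $m$. So there is a unique global solution, and it is a locally Lipschitz function of the driving path.

The same bound allows \emph{truncation}. For every $\varepsilon>0$, we can replace $b$ by a function in $C_c^2(\R)$ so that all the processes $X^m$ remain unchanged outside an event of probability $\varepsilon$.

In this section, $E\subset[0,1]$ is closed and contains $0$, and $P_E^m$ is the law of $X^m|_E$.

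\begin{Proposition}\label{prop:TV}
For every $b\in\BB$ and $\varepsilon>0$, there is a constant $C_{b,\varepsilon}$ such that, for all $E$, $m_0$, and $m_1$,
\[\TV(P_E^{m_0},P_E^{m_1})\le\varepsilon+C_{b,\varepsilon}\,\EE_E\Big(\int_0^\cdot|m_1-m_0|\d s\Big)^{1/2}.\]
Moreover, for every $m$ and every $I=[a,a']\subset[0,1]$,
\begin{equation}\label{onegap}
\Law(X^m(a'),\out)\sim\Leb\otimes\Law(\out).
\end{equation}
\end{Proposition}

\begin{proof}
By truncation, it suffices to prove the inequality with $\varepsilon=0$ for $b\in C_c^2(\R)$. We may also assume that $E=\{0=t_0<\dots<t_n\}$. Let $I_k:=[t_{k-1},t_k]$. For $\theta\in[0,1]$, put
\[m:=m_0+\theta(m_1-m_0),\qquad X:=X^m,\qquad Y(t):=\exp\Big(-\int_0^tm\,b'(X)\d s\Big).\]
Differentiating \eqref{SDEm} and solving the resulting linear equations, we obtain
\begin{equation}\label{variation}
\partial_\theta X(t)=\frac1{Y(t)}\int_0^tY(m_1-m_0)\,b(X)\d s,
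\qquad
\langle DX(t),\chi\rangle=\frac q{Y(t)}\int_0^tY\chi\d Z^{(q-1)} .
\end{equation}
Also, $\sup_t\|DX(t)\|\le C\Theta$, where $\Theta:=1+\sup_{t\le1}\|DZ(t)\|$. This variable has all moments, by hypercontractivity and Kolmogorov's criterion.

We divide the fields of Lemma \ref{lem:V} by $Y$, which cancels the random weight in \eqref{variation}. Set
\[W_k:=A_k\frac{V^{I_k}}{Y},\qquad A_k:=|I_k|^{-H}\int_{I_k}Y(m_1-m_0)\,b(X)\d s,\qquad W:=\sum_kW_k .\]
Since $q\int V^{I_k}\d Z^{(q-1)}=|I_k|^H$, formula \eqref{variation} gives $\langle DX(t_k),W\rangle=\partial_\theta X(t_k)$ for all $k$. Consequently, for $F\in C_b^1(\R^n)$,
\begin{equation}\label{score}
\partial_\theta\E F(X(t_1),\dots,X(t_n))=\E\big[F(X(t_1),\dots,X(t_n))\,\delta(W)\big].
\end{equation}

It remains to bound $\delta(W)$. Let $a_k:=|I_k|^{-H}\int_{I_k}|m_1-m_0|\d s$. As $b$, $b'$, and $b''$ are bounded, the functions $t\mapsto A_k/Y(t)$ and $t\mapsto D(A_k/Y(t))$ have suprema and Lipschitz constants at most $Ca_k\Theta$. By \eqref{mult} and Lemma \ref{lem:V},
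\[\E\|W_k\|^2+\E\|DW_k\|^2\le Ca_k^2.\]
The field $W_k$ takes values in $\HH(I_k)$ and depends only on $\xi|_{[0,t_k]}$. So Lemma \ref{lem:div} gives $\E\delta(W)^2\le C\sum a_k^2$. Integrating \eqref{score} over $\theta$ proves the inequality.

For \eqref{onegap}, let $\Phi$ map the driving path to the value of the solution at $a'$. If $b\in C_c^2(\R)$, then Lemma \ref{lem:gap}(a) applies with $W=|I|^{-H}Y(a')V^I/Y$. Absolute continuity extends to $b\in\BB$ by truncation. The hypothesis of Lemma \ref{lem:gap}(b) holds for every $b\in\BB$: continue the solution linearly from time $a$ to any prescribed value at $a'$, and define the driving path by \eqref{SDEm}.
\end{proof}

\subsection{Equivalence and singularity of laws}

Write $P_{E,b}$ for the law of $X|_E$, where $X$ solves \eqref{SDE}.

\begin{Theorem}\label{thm:SDE}
Let $b_0,b_1\in\BB$.
\begin{enumerate}
\item[(a)] If $\II(E)<\infty$, then $P_{E,b_0}\sim P_{E,b_1}$.
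\item[(b)] If $\II(E)=\infty$, there are a time $\tau\in E$ and statistics $S_n$ of $X|_E$, not depending on $b$, such that $S_n\to b(X(\tau))$ in probability for every $b\in\BB$. Hence $P_{E,b_0}\perp P_{E,b_1}$ whenever the set $\{b_0=b_1\}$ is Lebesgue-null and does not contain $x_0$.
\item[(c)] If $E$ is infinite, then solutions with different triples $(q,H,\sigma)$ have mutually singular laws on $E$, whatever their drifts in $\BB$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) It suffices to compare a drift $b\in\BB$ with the zero drift, that is, $P^1_E$ with $P_E^0$. Suppose that $m$ and $m'$ differ only on a gap $[a,a']$. Then $X^m|_E$ and $X^{m'}|_E$ are the same measurable function of $(X^m(a'),\out)$ and $(X^{m'}(a'),\out)$, respectively. So $P_E^m\sim P_E^{m'}$ by \eqref{onegap}.

Enumerate the gaps as $J_1,J_2,\dots$, and let $m_n$ be the indicator of $J_1\cup\dots\cup J_n$. Then $P_E^{m_n}\sim P_E^0$ and $P_E^{1-m_n}\sim P_E^1$. By Lemma \ref{lem:energy}, the set $E$ is null and
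\[\EE_E\Big(\int_0^\cdot(1-m_n)\d s\Big)=\sum_{k>n}|J_k|^{2-2H}\to0 .\]
By Proposition \ref{prop:TV}, $P_E^{m_n}\to P_E^1$ and $P_E^{1-m_n}\to P_E^0$ in total variation. The first limit gives $P_E^1\ll P_E^0$ and the second gives the converse.

(b) There is $\tau\in E$ with the following property. For every $n$, the set $[\tau-\frac1n,\tau+\frac1n]$ contains finitely many non-overlapping intervals $I_k$ with endpoints in $E$ such that $\sum u_k^2\ge n$, where $u_k:=|I_k|^{1-H}$. Indeed, if $E$ has positive measure, Lemma \ref{lem:energy} shows that any point in the support of $\Leb|_E$ will do. Otherwise the series over the gaps diverges, and by compactness it diverges in every neighbourhood of some point.

The normalized increments of the solution satisfy
\[\Delta_k:=|I_k|^{-H}X(I_k)=U_{I_k}+u_k\big(b(X(\tau))+o(1)\big)\]
almost surely, uniformly in $k$. By Taylor's formula,
\[S_n:=\frac{\sum u_kf(\Delta_k)}{\sum u_k^2}=\frac{\sum u_kf(U_{I_k})}{\sum u_k^2}+b(X(\tau))\frac{\sum u_k^2f'(U_{I_k})}{\sum u_k^2}+o(1).\]
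By the two parts of Lemma \ref{lem:var}, the fractions on the right tend in $L^2$ to $0$ and $1$.

Under the condition on $\{b_0=b_1\}$, we have $b_0(X(\tau))\ne b_1(X(\tau))$ a.s.\ for both solutions. For $\tau>0$ this follows from \eqref{onegap} with $I=[0,\tau]$, and for $\tau=0$ it is assumed. Along a subsequence that converges a.s.\ under both laws, the event $\{S_n\to b_0(X(\tau))\}$ therefore separates them.

(c) Choose non-overlapping intervals $I_1,I_2,\dots$ with endpoints in $E$; their lengths tend to zero. Let the triples be $(q,H,\sigma)$ and $(q',H',\sigma')$ with $H\le H'$. For bounded Lipschitz $g$, consider
\[\frac1n\sum_{k\le n}g\big(|I_k|^{-H}X(I_k)\big).\]
Under the first triple, this tends in probability to $\E g(\sigma U)$ by Lemma \ref{lem:var}(b). Under the second, it tends to $g(0)$ if $H'>H$, and to the analogous expectation if $H'=H$. For fixed $H$, the law of $\sigma U$ determines $q$ by \eqref{growth}, and then $\sigma$ by its variance. So the two limits differ for some $g$.
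\end{proof}

\subsection{Estimating drift}

Suppose that $(q,H,\sigma)$ is known and that $b=\lambda\varphi$, with $\lambda$ in a compact interval $\Lambda$. Assume that $\lambda\varphi\in\BB$ at both endpoints of $\Lambda$, that $\varphi(x_0)\ne0$, and that the zeros of $\varphi$ form a Lebesgue-null set. We observe $X$ on $E=\{0=t_0<\dots<t_N\}$. Put
\[I_k:=[t_{k-1},t_k],\qquad u_k:=|I_k|^{1-H},\qquad w_k:=u_k\varphi(X(t_{k-1})),\qquad\Delta_k:=|I_k|^{-H}X(I_k).\]
Then $\II(E)=\sum u_k^2$. Let $\hat\lambda_E$ be the smallest minimizer over $\Lambda$ of $|\Psi|$, where
\[\Psi(\theta):=\sum_{k=1}^Nw_k\,f(\Delta_k-\theta w_k).\]

\begin{Theorem}\label{thm:rate}
For any finite sets $E_n$ with $\II(E_n)\to\infty$,
\[\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{\lambda\in\Lambda}\P_\lambda\big(|\hat\lambda_{E_n}-\lambda|>K\,\II(E_n)^{-1/2}\big)=0 .\]
Conversely, there is $c>0$ such that, for every finite $E$ and every estimator $\tilde\lambda$ based on $X|_E$,
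\[\sup_{\lambda\in\Lambda}\P_\lambda\big(|\tilde\lambda-\lambda|\ge c\min\{1,\II(E)^{-1/2}\}\big)\ge\tfrac14 .\]
\end{Theorem}

\begin{proof}
Write $\II=\II(E_n)$ and fix $1/2<\gamma'<\gamma<H$. Each $\lambda\varphi$ is a multiple, by a factor in $[0,1]$, of one of the two endpoint drifts. So the $C^\gamma$ norms of $\varphi(X)$ and $\varphi(X)^2$ are bounded by a finite random variable that does not depend on $\lambda$. All the stochastic orders below are uniform in $\lambda$.

We first extend Lemma \ref{lem:var} to random weights. If $y\in C^\gamma([0,1])$ has the cosine series $\sum_jy_j\cos(\pi jt)$, then $\sum(1+j)^{2\gamma'}y_j^2\le C\|y\|_{C^\gamma}^2$. Therefore, for any numbers $\zeta_k$,
\[\Big|\sum_ky(t_{k-1})\zeta_k\Big|^2\le C\|y\|^2_{C^\gamma}\sum_{j\ge0}(1+j)^{-2\gamma'}\Big|\sum_k\cos(\pi jt_{k-1})\zeta_k\Big|^2 .\]
The last series does not involve $y$. For $\zeta_k=u_kf(U_{I_k})$ and for $\zeta_k=u_k^2(f'(U_{I_k})-1)$, Lemma \ref{lem:var} bounds its expectation. We obtain
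\begin{equation}\label{weights}
\sum_kw_kf(U_{I_k})=O_\P(\II^{1/2}),\qquad\sum_kw_k^2\big(f'(U_{I_k})-1\big)=o_\P(\II).
\end{equation}

Next, $\Delta_k=U_{I_k}+\lambda w_k+O_\P(1)\,u_k|I_k|^\gamma$, uniformly in $k$. Since $2\gamma>1$, the Cauchy--Schwarz inequality gives $\sum u_k^2|I_k|^\gamma\le\II^{1/2}$. Hence $\Psi(\lambda)=O_\P(\II^{1/2})$ by \eqref{weights}.

At most $1/\eta$ of the intervals are longer than $\eta$. So $\sum u_k^3\le\eta^{1-H}\II+1/\eta$ for all $\eta>0$, and thus $\sum u_k^3=o(\II)$. By \eqref{weights}, uniformly in $\theta\in\Lambda$,
\[-\Psi'(\theta)=\sum_kw_k^2f'(U_{I_k})+O_\P(1)\sum_ku_k^3=\sum_kw_k^2+o_\P(\II).\]

To bound $\sum w_k^2$ from below, consider the functions $(t,\lambda)\mapsto\P_\lambda(|\varphi(X(t))|\le\eta)$ on $[0,1]\times\Lambda$. They are upper semicontinuous. They decrease to zero as $\eta\downarrow0$, by \eqref{onegap} and the assumptions on $\varphi$. By Dini's theorem, their suprema $\pi(\eta)$ tend to zero. Markov's inequality gives
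\[\P_\lambda\Big(\sum_kw_k^2<\tfrac12\eta^2\II\Big)\le2\pi(\eta).\]
So, outside an event of probability $2\pi(\eta)+o(1)$, we have $-\Psi'\ge\eta^2\II/4$ on $\Lambda$, and then
\[|\hat\lambda_{E_n}-\lambda|\le\frac{4|\Psi(\hat\lambda_{E_n})-\Psi(\lambda)|}{\eta^2\II}\le\frac{8|\Psi(\lambda)|}{\eta^2\II}.\]
This proves the first claim.

For the converse, let $\lambda_*$ be an endpoint of $\Lambda$ with the largest modulus. Apply Proposition \ref{prop:TV} with $b=\lambda_*\varphi$, $\varepsilon=1/4$, $m_0=1$, and $m_1=1-\rho$, where $\rho=c_0\min\{1,\II(E)^{-1/2}\}$. For small $c_0$, the parameters $\lambda_*$ and $(1-\rho)\lambda_*$ lie in $\Lambda$, and their laws are at distance at most $1/2$. The two error probabilities of any test between them then add up to at least $1/2$. The claim follows with $c=c_0|\lambda_*|/2$.
\end{proof}

\begin{Remark}
The function $f$ is obtained by solving $j_0+1$ linear equations, and the same $f$ serves for all designs. We do not have a closed formula for it. Theorem \ref{thm:rate} identifies the rate but not the optimal constant, and it does not cover joint estimation with unknown $(H,\sigma)$.
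\end{Remark}

\section{Examples}\label{sec:ex}

\emph{A whole interval.} For $E=[0,1]$, Lemma \ref{lem:energy} shows that every non-zero shift is singular. In Theorem \ref{thm:SDE}(b), every $\tau\in[0,1]$ can be used, so the condition at $x_0$ can be dropped. This settles the question from \cite{CKM} for all orders.

\emph{The best design.} By concavity, $\II(E)\le N^{2H-1}$ for $N$ observations in $(0,1]$, with equality for the equidistant grid. So $N^{1/2-H}$ is the best rate over all estimators and all deterministic designs. The exponent obtained in \cite{CKM} for $q=2$ is thus sharp for $H\le3/4$ and is improved for $H>3/4$.

\emph{A convergent sequence.} For $E=\{0\}\cup\{k^{-s}:k\in\mathbb N\}$ with $s>0$, the gaps have length of order $k^{-s-1}$. Different constant drifts give singular laws if $(s+1)(2-2H)\le1$. Otherwise, all drifts in $\BB$ give equivalent laws.

\emph{The Cantor set.} The middle-thirds set has $2^{n-1}$ gaps of length $3^{-n}$. All drifts in $\BB$ give equivalent laws on it if and only if $H<1-\frac{\log2}{2\log3}\approx0.685$.

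\emph{Integer times.} For $E=\{0,1,2,\dots\}$, Theorem \ref{thm:shift} says that the stationary sequence $Z(k)-Z(k-1)$ admits exactly the shifts in $\ell^2$. This is the conclusion of Shepp's theorem, although the correlations of the sequence are not summable.

\end{document}
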